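\documentclass[letterpaper]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{counterexample}[theorem]{Counter Example}

\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rr}{\bar r}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\width}{width}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Th}{Th}

\begin{document}

\title{Rank, width, and Nielsen equivalence in\\ hyperbolic free-by-cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

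\begin{abstract}
Let $G$ be the mapping torus of an atoroidal, fully irreducible automorphism of a free group. We show that the rank of every finite index subgroup of $G$ is at least a constant times the cutwidth of its Schreier graph. In particular, rank is linear in the index along every expanding family. We also prove the Souto--Dowdall--Taylor theorem on rank and Nielsen equivalence for all finite index subgroups of $G$ at once, with a linear threshold that is optimal up to a constant.
\end{abstract}

\section{Introduction}

The \define{rank} of a group is the least number of elements that generate it. Any generating set bounds the rank from above, but lower bounds that are not visible in homology are scarce, even among the finite index subgroups of one hyperbolic group. The rank of such a subgroup is at most linear in its index. It can also stay bounded, as it does for the cyclic covers of a mapping torus, whose Schreier graphs are long cycles. We prove that in a large class of hyperbolic extensions, few generators always force a thin Schreier graph, and that the relation is linear.

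Let $F$ be a finitely generated nonabelian free group and let $\phi\in\Out(F)$ be \define{fully irreducible} and \define{atoroidal}. That is, no positive power of $\phi$ preserves the conjugacy class of a nontrivial proper free factor or of a nontrivial element. Throughout,
\[1\longrightarrow F\longrightarrow G\overset{p}{\longrightarrow}\Z\longrightarrow 1\]
is the extension determined by $\phi$. The group $G$ is hyperbolic \cite{BFH,Br}. Fix a finite generating set for $G$. For a set $U$ of vertices of a graph, write $\partial U$ for the set of edges with exactly one endpoint in $U$. The \define{width} of a finite index subgroup $K\le G$ is the cutwidth of its Schreier graph,
\[\width(K)=\min\ \max_i\ |\partial\{v_1,\dots,v_i\}|,\]
where the minimum is over all orderings $v_1,v_2,\dots$ of $K\backslash G$. Our main result is the following.

\begin{theorem}\label{th:width}
There is a constant $C$ such that every finite index subgroup $K\le G$ satisfies
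\[\width(K)\le C\cdot\rank(K).\]
\end{theorem}

When the cover is long in the direction of the fibration, the same method gives the rank exactly. Call $[\Z:p(K)]$ the \define{period} of $K$.

\begin{theorem}\label{th:nielsen}
There is a constant $C$ with the following property. If a finite index subgroup $K\le G$ has period at least $Ck$, then every generating $k$--tuple of $K$ is Nielsen equivalent to one whose first $k-1$ entries generate a finite index subgroup of $F$. Consequently, if the period of $K$ is at least $C(\rank(K\cap F)+1)$, then
\[\rank(K)=\rank(K\cap F)+1\]
and all generating tuples of $K$ of this size are Nielsen equivalent.
\end{theorem}

Souto \cite{So} proved the rank formula and Nielsen uniqueness for high powers of a pseudo-Anosov homeomorphism; see also \cite{BS2}. Dowdall and Taylor \cite{DT}, using work of Kapovich and Weidmann \cite{KW}, extended this to hyperbolic extensions with the Scott--Swarup property, which include $G$ by a theorem of Mitra \cite{Mi}. Their theorem treats one fiber at a time and gives no estimate on the period required. In Theorem~\ref{th:nielsen} the fiber $K\cap F$ varies freely, and the threshold has the correct order (Counter Example~\ref{ex:sharp}).

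Theorem~\ref{th:width} makes no assumption on how $K$ meets the fibration. It addresses the wider question behind Souto's theorem, namely how rank constrains geometry. For closed hyperbolic $3$--manifolds, Lackenby \cite{La} bounded the product of volume and Cheeger constant linearly in terms of the Heegaard genus. Biringer and Souto \cite{BS1,BS3} showed that, given a lower bound on injectivity radius, bounded rank forces bounded Heegaard genus and so rules out large expanders. Their proofs use compactness and give no rate. Zevenbergen \cite{Ze} treats arithmetic manifolds without the injectivity radius hypothesis. For one-ended hyperbolic groups, Lazarovich \cite{Laz} showed that the simplicial complexity of a finite index subgroup is comparable to its index, but this does not bound the number of generators from below.

Write $h(K)$ for the Cheeger constant of the Schreier graph of a proper finite index subgroup $K$, and $\asymp$ for equality up to a bounded factor.

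\begin{corollary}\label{cor:applications}
There is a constant $c>0$ such that the following hold.
\begin{enumerate}\renewcommand{\theenumi}{\roman{enumi}}
\item We have $\rank(K)\ge c\,h(K)\,[G:K]$. Hence $\rank(K)\asymp[G:K]$ in every family of subgroups whose Schreier graphs are expanders.
\item Let $\pi\colon G\to \mathrm{GL}_d(\Z[1/q_0])$ be a representation whose Zariski closure has perfect identity component, and let $K_q$ be the kernel of $\pi$ modulo $q$. Then $\rank(K_q)\asymp[G:K_q]$ as $q$ ranges over the square-free integers prime to $q_0$.
\item If $K$ is normal with nontrivial finite quotient $Q$, then $\rank(K)\ge c\,|Q|/\diam(Q)$. If $\beta$ is the first Betti number of $G$, the kernel of $G\to\Z^\beta\to(\Z/n)^\beta$ has rank $\asymp n^{\beta-1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Every ordering has an initial segment of size $\lfloor [G:K]/2\rfloor$. This gives the inequality in (i), and Schreier's formula gives the upper bound. The quotients in (ii) are expanders by Salehi Golsefidy--Varj\'u \cite{SV}. In (iii) we have $h(K)\ge 1/(2\diam Q)$ by \cite{BaS}. The last kernel meets $F$ in a subgroup of index $n^{\beta-1}$, which gives the matching upper bound.
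\end{proof}

Item (ii) always applies to some faithful representation. Indeed, $G$ is linear over $\Z$ by \cite{HW,Ag}, and we may divide its Zariski closure by the radical, since $G$ has no nontrivial solvable normal subgroup. Along the resulting residual chains the first Betti number is sublinear in the index \cite{Lu}. Thus rational homology does not account for Theorem~\ref{th:width}.

The geometric input to both theorems is an analogue of the Bers area inequality \cite{Be}, by which Euler characteristic controls the boundary of the convex core of a Kleinian group. Let $X$ be the mapping torus of a train track representative of $\phi$, with the cell structure of Section~\ref{sec:setup}.

\begin{theorem}\label{th:area}
There is a constant $C$ such that every finitely generated, noncyclic, freely indecomposable subgroup $K\le G$ is realized by a $\pi_1$--injective combinatorial immersion $Y\to X$ of a compact aspherical complex for which the number of vertices where $Y\to X$ is not a local homeomorphism lies between $|\chi(K)|/C$ and $C|\chi(K)|$.
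\end{theorem}

The next examples show that hyperbolicity alone does not imply Theorem~\ref{th:width}, and that no sublinear threshold works in Theorem~\ref{th:nielsen}.

\begin{counterexample}[Reducible monodromy]
After passing to a power, assume that an automorphism $\Phi$ representing $\phi$ preserves a surjection $\theta\colon F\to\Z/3$. The automorphism $\Phi*\Phi$ is atoroidal, so
\[\widehat G=(F*F)\rtimes_{\Phi*\Phi}\langle t\rangle=G*_{\langle t\rangle}G\]
is hyperbolic \cite{Br}. The group $\Z/3*\Z/3$ has index two in $\mathrm{PSL}_2(\Z)$ and maps onto $Q=\mathrm{PSL}_2(\Z/q)$ for each prime $q\ge5$. Let $F*F$ act on $Q$ by right multiplication through $\theta*\theta$, and let $t$ act by left multiplication by an element of order $q$. This defines a transitive action of $\widehat G$. By Selberg's theorem the Schreier graphs are expanders, so a point stabilizer $K$ has width $\asymp|Q|$. On the other hand, $t$ has $|Q|/q$ orbits, so $K$ splits as a graph of groups with $|Q|/q$ edges. Each vertex group is a subgroup of a copy of $G$ that contains $\ker\theta$, and so has bounded rank. Hence $\rank(K)=O(|Q|/q)$.
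\end{counterexample}

\begin{counterexample}[Short period]\label{ex:sharp}
By \cite{HW,Ag}, some finite index subgroup $G'\le G$ has first Betti number at least two. By \cite{BNS} there is then a surjection $p'\colon G'\to\Z$ that has finitely generated kernel and is nonzero on $F\cap G'$. Put
\[K=\{x\in G' \mid p(x)\in N\Z,\ p'(x)\in M\Z\}.\]
Since $K$ meets $\ker p'$ with index at most $N$, we have $\rank(K)=O(N)$. The period of $K$ is at least $N$, and $\rank(K\cap F)\asymp M$. If $M$ is a large fixed multiple of $N$, the period is at least a fixed positive multiple of $\rank(K\cap F)$, and yet $\rank(K)<\rank(K\cap F)$.
\end{counterexample}

Here is the plan. A generating $k$--tuple of $K$ grows into the cover $X_K$ through immersed $2$--complexes whose Euler characteristic is at least $1-k$. In Section~\ref{sec:area} we use the attracting lamination of $\phi$ to show that the thick part of such a complex has boundary $O(k)$. The remaining danger is that one fold sets off a cascade that turns a huge thin complex into a thick one. In Section~\ref{sec:proof} we avoid this by collapsing the thin part, folding, and then rebuilding what was collapsed.

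\medskip
\noindent\textbf{Acknowledgments}: Several ideas here come from earlier work. Describing a subgroup of a mapping torus by a pair of graphs of small relative rank is due to Feighn and Handel \cite{FH}. Folding $2$--complexes to immersions and tracking their Euler characteristic follows Stallings \cite{St}, Wise, and Louder--Wilton \cite{LW}. The closest results to Theorem~\ref{th:area} that we know are those of Abdenbi--Wise \cite{AW} and Linton \cite{Li}, where Euler characteristic bounds the whole size of an immersed complex in a locally quasiconvex mapping torus. Lemma~\ref{lem:gain} is a quantitative relative of the theorem of Bestvina--Feighn--Handel \cite{BFH} that no finitely generated subgroup of infinite index carries the lamination. The uncrossing argument in the proof of Theorem~\ref{th:width} is that of Bienstock and Seymour \cite{BiS}.

\section{Setup}\label{sec:setup}

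The word ``bounded'' and the symbol $O(\cdot)$ refer to constants that depend only on $G$, on the choices made in this section, and on any radius or path fixed in the statement at hand. They never depend on a subgroup, graph, or complex.

Two $k$--tuples are \define{Nielsen equivalent} if the homomorphisms from the free group $F_k$ that they define differ by an automorphism of $F_k$.

\subsection*{Train tracks}

By Bestvina--Handel \cite{BH}, $\phi$ is represented by a train track map $f\colon\Gamma\to\Gamma$ on a finite graph all of whose vertices have valence at least three. There are $\lambda>1$ and a metric on $\Gamma$ such that each $f^n$ restricts on each edge to an immersion that multiplies length by $\lambda^n$. Scale the metric so that edge lengths lie in an interval $[1,a]$.

Let $T$ be the universal cover of $\Gamma$. Fix a lift, also written $f\colon T\to T$, and let $\Phi$ be the automorphism with $f(xy)=\Phi(x)f(y)$ for $x\in F$ and $y\in T$. The map $f$ is a surjective quasi-isometry, so there is a constant $b$ such that $f([y,z])$ always lies in the $b$--neighborhood of $[fy,fz]$.

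A \define{leaf} is a line in $T$ each of whose finite subpaths projects to a subpath of some $f^n(e)$, with $e$ an edge of $\Gamma$. A \define{leaf segment} is a compact segment of a leaf. Two distinct adjacent edges of $T$ are \define{linked} if their union is a leaf segment. We use the following standard facts, for both $\phi$ and $\phi^{-1}$.

\begin{theorem}\label{th:facts}\leavevmode
\begin{enumerate}
\item \textup{\cite{BFH,Ka}} Each $f^n(e)$ is a leaf segment, and $f$ permutes the leaves, stretching each by $\lambda$. The local Whitehead graphs are connected; that is, any two edges at a vertex of $T$ are joined by a chain of linked edges at that vertex.
\item \textup{\cite{Ma,KL}} There is an $F$--invariant Radon measure $\mu$ on the space of leaves, the attracting current, that has full support and satisfies $\mu(fE)=\mu(E)/\lambda$.
\item \textup{\cite{BFH,Br}} For every $\Lambda$ there is an $N\ge1$ such that $\max\{|\Phi^N(x)|,|\Phi^{-N}(x)|\}\ge\Lambda|x|$ for all $x\in F$, where $|\cdot|$ is word length in a fixed basis.
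\end{enumerate}
\end{theorem}

For a leaf segment $J$, let $|J|$ be its length and $\mu(J)>0$ the measure of the set of leaves containing it.

\begin{lemma}\label{lem:freq}
The product $|J|\,\mu(J)$ is bounded.
\end{lemma}

\begin{proof}
Put $b'=b/(\lambda-1)$ and $l=2b'+1$. By induction, $f^n([y,z])$ lies within $b'\lambda^n$ of $[f^ny,f^nz]$. We may assume $|J|\ge l$ and choose $n$ with $l\le|J|/\lambda^n<\lambda l$. Each leaf containing $J$ is the $f^n$--image of a leaf containing a segment $[y,z]$ that maps onto $J$. Suppose $[y',z']$ is another such segment, oriented in the same way. Then $f^n([y,y'])$ and $f^n([z,z'])$ lie within $b'\lambda^n$ of opposite ends of $J$. So $[y,y']$ and $[z,z']$ are disjoint, and the bridge between them lies in both $[y,z]$ and $[y',z']$. Thus all of these leaves meet one segment of length less than $\lambda l$, and they form a set of bounded measure. Hence $\mu(J)=O(\lambda^{-n})$.
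\end{proof}

\subsection*{Graphs}

A \define{$\Gamma$--graph} is a finite graph $B$, possibly disconnected, with a combinatorial immersion to $\Gamma$. Each component has the form $H\backslash\tau$ for a subgroup $H\le F$ and an $H$--invariant subtree $\tau\subset T$. A vertex is \define{$r$--full} if $\tau$ contains the ball of radius $r$ in $T$ about a lift of it. A \define{tip} is a vertex of valence one, and a \define{branch point} is a vertex of valence at least three. The \define{core} of a graph is the union of its immersed loops. The \define{reduced rank} $\rr(B)$ is the sum of $\max\{0,-\chi\}$ over the components of $B$.

If $A\subset B$ is a subgraph, a \define{defect} of $(B,A)$ is a branch point of $B$ at which some edge of $B$ is not in $A$.

\begin{lemma}\label{lem:defect}
The number of defects is at most $2(\rr(B)-\rr(A))$ plus the number of tips of $B$. A vertex that is $r$--full in $B$, with $r>0$, and has no defect within distance $r$ is $r$--full in $A$.
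\end{lemma}

\begin{proof}
Consider the sum of $\max\{0,\text{valence}-2\}$ over all vertices. For $A$ it is at least $2\rr(A)$. For $B$ it is at most $2\rr(B)$ plus the number of tips. Each defect contributes at least one to the difference. The second claim holds because every vertex of $T$ is a branch point.
\end{proof}

\begin{definition}
Let $H'\le F$ be finitely generated and let $H=\Phi(H')$. Let $M'$ and $M$ be finite unions of $H'$--orbits and $H$--orbits of vertices of $T$, called \define{marked points}. Assume that both are empty, or that $f(M')$ and $M$ have Hausdorff distance at most $\lambda a$. Let $\tau'$ and $\tau$ be the convex hulls in $T$ of $M'\cup\partial H'$ and $M\cup\partial H$. A \define{matched pair} $(B',B)$ is a finite disjoint union of pairs $(H'\backslash\tau',H\backslash\tau)$ of this form.
\end{definition}

\begin{lemma}\label{lem:match}
There is a constant $c_0$ such that the following hold for all matched pairs.
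\begin{enumerate}
\item The sets $f(\tau')$ and $\tau$ have Hausdorff distance at most $c_0$.
\item The map $f$ sends each branch point or marked point of $\tau'$ within $c_0$ of a branch point or marked point of $\tau$.
\item For each $r$ there is an $r'$ such that, for any $y\in T$: if $\tau'$ contains the $r'$--ball about $y$, then $\tau$ contains the $r$--ball about $fy$; and if $\tau$ contains the $r'$--ball about $fy$, then $\tau'$ contains the $r$--ball about $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
A quasi-isometry of trees coarsely preserves geodesics and medians. This gives (1). It also gives (2), since the branch points and marked points of $\tau$ are exactly the medians in $T$ of triples from $M\cup\partial H$, and likewise for $\tau'$. For (3), use (1) and the fact that in a tree without tips, a subtree whose $c$--neighborhood contains a ball of radius $r+c$ contains the concentric ball of radius $r$.
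\end{proof}

The proof of (3) applies to any fixed quasi-isometry between such trees and any subtrees that correspond under it up to bounded Hausdorff distance. We refer to this as \define{transfer of fullness}.

\subsection*{Complexes}

Let $X$ be the mapping torus of $f\colon\Gamma\to\Gamma$, so that $\pi_1X=G$. Besides the \define{horizontal} edges of $\Gamma$, it has a \define{vertical} edge from each vertex $v$ to $f(v)$, and for each edge $e$ a $2$--cell with \define{bottom} $e$, top $f(e)$, and two vertical sides.

By a \define{complex} we mean a finite $2$--complex $Y$ with a combinatorial map to $X$, and $|Y|$ is its number of cells. It is \define{folded} if its $1$--skeleton immerses and no two $2$--cells have the same bottom. Given a complex $Z$, fold its $1$--skeleton as in \cite{St} and then identify $2$--cells with the same bottom. The result $\overline Z$ is folded and does not depend on the order of the folds. The map $Z\to\overline Z$ is surjective on cells and on fundamental groups. A lift of $Z$ to a cover of $X$ factors through $\overline Z$.

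Let $Y$ be folded. Let $B(Y)$ be its horizontal graph, including all vertices. Let $A(Y)\subset B(Y)$ consist of the initial vertices of vertical edges and the bottoms of $2$--cells. Then $Y$ is obtained from $B(Y)$ by attaching $A(Y)\times[0,1]$ along the inclusion and along a map $f_Y\colon A(Y)\to B(Y)$ that covers $f$. Both maps are $\pi_1$--injective on components, so $Y$ is a graph of graphs and is aspherical. Set
\[\kappa(Y)=\rr(B(Y))-\rr(A(Y)).\]

Attach trees to $B(Y)$ to obtain a covering space $\widehat B$ of $\Gamma$, and let $\widehat B'\subset\Gamma\times\widehat B$ be its pullback under $f$. A component $H\backslash T$ of $\widehat B$ pulls back to $\Phi^{-1}(H)\backslash T$, and the projection $\widehat B'\to\widehat B$ is induced by $f$. The map $f_Y$ factors through this projection by a map $\iota\colon A(Y)\to\widehat B'$ over $\Gamma$.

\begin{lemma}\label{lem:kappa}
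The map $\iota$ is an embedding. If $Y$ is connected, then $\kappa(Y)\le\max\{0,-\chi(Y)\}\le\rank(\pi_1Y)$.
\end{lemma}

\begin{proof}
If $\iota(v)=\iota(w)$, the vertical edges leaving $v$ and $w$ have the same image in $X$ and the same terminal vertex, so $v=w$. An immersion that is injective on vertices is an embedding.

We have $-\chi(Y)=\chi(A(Y))-\chi(B(Y))=\kappa(Y)+t_A-t_B$, where $t_A$ and $t_B$ count the components of $A(Y)$ and $B(Y)$ that are trees. If every vertex space is a tree, then $\kappa(Y)=0$. Otherwise, root a spanning tree of the underlying graph at a vertex space that is not a tree. The edge leading toward the root from a tree vertex space is a tree edge space, so $t_B\le t_A$. Finally, $-\chi(Y)$ is less than the first Betti number of $Y$.
\end{proof}

\section{The area inequalities}\label{sec:area}

We first define the area of a $\Gamma$--graph. Choose $R\ge1$ with
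\begin{equation}\label{eq:R}
(\lambda-1)R\ge b+2c_0+2\lambda .
\end{equation}
Choose $j$ with $\lambda^j\ge4R$. For an edge $e$ of $T$, call $\beta(e)=f^j(e)$ a \define{block}. Blocks have length between $4R$ and $L=\lambda^ja$. They cover $T$, and every leaf is a concatenation of blocks.

If $e$ and $e'$ are linked, then $J=\beta(e)\cup\beta(e')$ is a leaf segment, and there are finitely many $F$--orbits of such segments. By Lemma~\ref{lem:freq}, the leaves containing $J$ cannot all continue together for long. So there is a constant $D_0$ such that, beyond each end of $J$ and within $D_0$ of that end, two leaves containing $J$ separate. Put
\[D=L+D_0+1,\qquad \epsilon=\frac{R}{2D}\le\frac12,\qquad R_0=2L+D.\]

\begin{definition}
Let $B$ be a $\Gamma$--graph with a chosen set of vertices, called \define{stops}, that includes all branch points. Lift the stops of a component $H\backslash\tau$ to $\tau$. A \define{pointed leaf} is a pair $(y,\ell)$ with $\ell$ a leaf and $y\in\ell$. It is \define{captured} by $\tau$ if, for each of the two rays $\ell^+$ of $\ell$ based at $y$, there is a stop $s$ with
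\begin{equation}\label{eq:capture}
|\ell^+\cap[y,s]|\ge R+\epsilon\,d(y,s).
\end{equation}
In that case $y\in\tau$. A block is \define{caught} if every leaf containing it is captured at the midpoint of the block.

Give the space of pointed leaves the measure $\nu$ that is the product of $\mu$ with length along leaves. The \define{area} of $H\backslash\tau$ is the $\nu$--measure of the set of captured pointed leaves modulo $H$. It is finite, and $\area(B)$ is the sum over the components.
\end{definition}

Since $\epsilon\le1/2$, if $s$ satisfies \eqref{eq:capture} then so does every stop on $[y,s]$ at distance at least $2R$ from $y$. Hence the two stops $s_-,s_+$ of a captured pointed leaf can be chosen so that all stops in the interior of $[s_-,s_+]$ lie within $2R$ of $y$. We call such a segment a \define{witness}.

\begin{lemma}\label{lem:gain}
Let $H'\backslash\tau'$ and $H\backslash\tau$ be $\Gamma$--graphs with stops, where $H=\Phi(H')$. Suppose $f$ sends each stop of $\tau'$ within $c_0$ of a stop of $\tau$. Then $\Delta=\area(H\backslash\tau)-\area(H'\backslash\tau')$ is nonnegative. For each $r$, the number of vertices of $H'\backslash\tau'$ that lie on a caught block but are not $r$--full is $O(\Delta)$.
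\end{lemma}

\begin{proof}
The map $\Psi(y,\ell)=(fy,f\ell)$ is a $\Phi$--equivariant bijection of the space of pointed leaves, and it preserves $\nu$. We claim that if $(y,\ell)$ is captured by $\tau'$ and $z\in\ell$ has $d(y,z)\le1$, then $\Psi(z,\ell)$ is captured by $\tau$.

Let $s$ satisfy \eqref{eq:capture} for the ray $\ell^+$, and let $\bar s$ be a stop of $\tau$ within $c_0$ of $fs$. The $f$--image of the far end of $\ell^+\cap[y,s]$ lies within $b+c_0$ of $[fy,\bar s]$. Therefore the corresponding ray of $f\ell$ based at $fz$ shares with $[fz,\bar s]$ a segment of length at least
\[\lambda R+\epsilon\lambda\,d(y,s)-b-c_0-\lambda .\]
Also $d(fz,\bar s)\le\lambda\,d(y,s)+c_0+\lambda$. The claim now follows from \eqref{eq:R}.

Let $\mathcal G$ be the set of pointed leaves that are not captured by $\tau'$ but whose $\Psi$--images are captured by $\tau$. By the claim, $\Delta=\nu(H'\backslash\mathcal G)$. It now suffices to show that near each vertex $v$ of $\tau'$ that lies on a caught block and is not $r$--full, the part of $\mathcal G$ based within a bounded distance of $v$ has measure bounded below. Summing over $H'$--orbits of such vertices counts each point of $H'\backslash\mathcal G$ a bounded number of times.

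Call an edge $e$ of $T$ \emph{good} if, for every leaf containing $\beta(e)$, the $D$--neighborhood of $\beta(e)$ in that leaf lies in $\tau'$. Suppose that $e$ is good and $e'$ is linked to $e$. By the choice of $D_0$, the tree $\tau'$ has a branch point beyond each end of $\beta(e)\cup\beta(e')$, within $2D$ of the midpoint of $\beta(e')$. Half of a block has length at least $2R=R+2D\epsilon$, so $\beta(e')$ is caught.

Now let $v$ lie on the caught block $\beta(e_0)$. Since $v$ is not $r$--full, some edge whose block meets the $r$--ball about $v$ is not good. By Theorem~\ref{th:facts}(1), it is joined to $e_0$ by a chain of linked edges of bounded length. Let $e$ be the first edge of the chain that is not good. Then $\beta(e)$ is caught, and it extends to a leaf segment $J$, made of a bounded number of edges, that is not contained in $\tau'$. There are finitely many $F$--orbits of such segments, so $\mu(J)$ is bounded below.

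Every leaf $\ell\supset J$ is captured at the midpoint of $\beta(e)$ and leaves $\tau'$ within $J$. In the direction in which it leaves, the captured points of $\ell$ therefore have a supremum in $J$. By the claim, the open unit interval of $\ell$ beyond this supremum belongs to $\mathcal G$. These intervals give a subset of $\mathcal G$ near $v$ of measure at least $\mu(J)$.
\end{proof}

The term $\epsilon\,d(y,s)$ in \eqref{eq:capture} ensures that an arc adds bounded area, however long it is.

\begin{lemma}\label{lem:compare}
Let $A\subset B$ be $\Gamma$--graphs that equal their cores, each with its own branch points as stops. Then
\[0\le\area(B)-\area(A)=O(\rr(B)-\rr(A)).\]
\end{lemma}

\begin{proof}
A pointed leaf based over a point of $A$ and captured for $A$ is captured for $B$. Conversely, consider a pointed leaf captured for $B$ with witness $\sigma$. If $\sigma$ passes through no defect, its ends are branch points of $A$. Since $A$ has no tips, all of $\sigma$ then lies in $A$, and the pointed leaf is captured for $A$.

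A witness runs between branch points and contains at most $4R+3$ of them, so only boundedly many witnesses pass through a given defect. If $\sigma$ is a witness for $(y,\ell)$, then $\ell$ contains a subsegment of $\sigma$ of length $\epsilon|\sigma|$ that is determined by $y$. By Lemma~\ref{lem:freq}, the pointed leaves with witness $\sigma$ have measure $|\sigma|\cdot O(1/|\sigma|)=O(1)$. Now apply Lemma~\ref{lem:defect}.
\end{proof}

\begin{definition}
The \define{thick part} $\Th(Y)$ of a folded complex $Y$ is the set of $R_0$--full vertices of the core of $A(Y)$. A thick vertex $v$ is \define{regular} if every edge of $X$ at the image of $v$ lifts to an edge of $Y$ at $v$ whose other endpoint is thick. The other thick vertices are \define{irregular}.
\end{definition}

\begin{proposition}\label{prop:thick}
A folded complex $Y$ has $O(\kappa(Y))$ irregular vertices. If $Y\subset Z$ are both folded, then $\Th(Y)\subset\Th(Z)$ and $|\Th(Z)\setminus\Th(Y)|=O(|Z|-|Y|)$.
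\end{proposition}

\begin{proof}
Let $A$, $B$ and $B'$ be the cores of $A(Y)$, $\widehat B$ and $\widehat B'$, with branch points as stops, and write $\kappa=\kappa(Y)$. Then $(B',B)$ is a matched pair without marked points. The graph $A$ embeds in both $B$ and $B'$, each time with $O(\kappa)$ defects. By Lemma~\ref{lem:compare},
\[\area(B)-\area(B')\le\area(B)-\area(A)=O(\kappa).\]
An $R_0$--full vertex lies on a caught block: if it lies on $\beta(e')$, then any edge linked to $e'$ is good in the sense of the proof of Lemma~\ref{lem:gain}. Fix a large $r$. By Lemmas~\ref{lem:match}(2) and~\ref{lem:gain}, all but $O(\kappa)$ thick vertices are $r$--full in $B'$. By Lemma~\ref{lem:defect}, all but $O(\kappa)$ are $r$--full in $A$, and hence in both $B$ and $B'$.

Let $v$ be such a vertex. Its horizontal neighbors are all present and thick. The vertical edge leaving $v$ ends at $f_Y(v)$, which is $R_0$--full in $B$ by transfer of fullness. So $f_Y(v)$ is thick unless it is near a defect of $(B,A)$. A vertical edge of $X$ ending at the image of $v$ determines a vertex $v'$ of $\widehat B'$ that projects to $v$, and $v'$ is $R_0$--full in $B'$ by transfer of fullness. Unless $v'$ is near a defect of $(B',\iota A)$, we have $v'=\iota(w)$ for a thick vertex $w$. The vertical edge leaving $w$ is then the required lift. Each defect spoils boundedly many $v$, which proves the first claim.

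For the second claim, note that $\rr(A(Z))-\rr(A(Y))\le|Z|-|Y|$ and apply Lemma~\ref{lem:defect} to the two cores.
\end{proof}

Our second estimate says that a complex which cannot be collapsed is almost entirely thick. The next lemma is where atoroidality is used.

\begin{lemma}\label{lem:invariant}
Let $(B',B)$ be a matched pair and let $A$ be a $\Gamma$--graph without isolated vertices that embeds over $\Gamma$ in both $B$ and $B'$. Suppose that $A$ has at most $n$ tips, and that each of $B$ and $B'$ has at most $n$ cells outside $A$. Then for each $r$, all but $O(n)$ vertices of $A$ are $r$--full.
\end{lemma}

\begin{proof}
Call a function of $\Gamma$--graphs \emph{local} if it is a sum, over the vertices, of a term that depends only on the $F$--orbit of the ball of some fixed radius in $\tau$ about a lift of the vertex. The values of a local function on $A$, $B$ and $B'$ differ by $O(n)$.

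Call an oriented reduced edge path $\sigma$ in $T$ \emph{forcing} if, for each $r$ and all data as in the lemma, only $O(n)$ lifts to $B$ of the projection of $\sigma$ begin at a vertex that is not $r$--full. This count is local, so we may replace $B$ by $B'$ or $A$. We will find an $l$ such that every reduced path with $l$ edges is forcing. This suffices: there are finitely many such paths modulo $F$, and every vertex of $A$ more than $l$ edges from the tips begins one.

\emph{Blocks are forcing.} Take all vertices as stops. Then witnesses have bounded length, so area is local and $\area(B)-\area(B')=O(n)$. A block contained in $\tau'$ is caught, with its endpoints as the stops in \eqref{eq:capture}. Now apply Lemma~\ref{lem:gain}.

\emph{The inverse direction.} Let $f_-\colon T_-\to T_-$ be the $\Phi^{-1}$--equivariant lift of a train track representative of $\phi^{-1}$. Let $h\colon T\to T_-$ be an $F$--equivariant map sending vertices to vertices and edges to edge paths. The map $f_-hf$ is $F$--equivariant, so it is a bounded distance from $h$. Hence $f_-$ sends $h\tau$ into a bounded neighborhood of $h\tau'$. Repeat the definitions of this section for $f_-$, with this bound in place of $c_0$, to obtain \emph{negative} blocks and area.

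With all vertices as stops, the negative area of $H\backslash h\tau$ is a local function of $H\backslash\tau$. Indeed, assign each point of $h\tau$ to the vertices of $\tau$ whose $h$--images are nearest to it, sharing equally. Because $h$ is a quasi-isometry, the area assigned to a vertex depends only on a bounded ball about it. So the total negative areas obtained from $B$ and $B'$ differ by $O(n)$. Lemma~\ref{lem:gain} for $f_-$ shows that, over all components, only $O(n)$ vertices of the graphs $H\backslash h\tau$ lie on a negative block contained in $h\tau$ and fail to be $r$--full.

Write $[h\sigma]$ for the geodesic joining the images of the endpoints of $\sigma$, and similarly for other maps. If $\sigma\subset\tau$ then $[h\sigma]\subset h\tau$. By transfer of fullness, $\sigma$ is therefore forcing whenever $[h\sigma]$ contains a negative block.

\emph{Iteration.} Suppose $[f\sigma]$ contains a forcing path $\sigma_1$ at distance at least $c_0$ from its ends. If $x\sigma\subset\tau'$ for some $x\in F$, then $\Phi(x)\sigma_1\subset\tau$. This sends lifts of $\sigma$ to $B'$ injectively to lifts of $\sigma_1$ to $B$. By transfer of fullness, $\sigma$ is forcing. The same argument, with $B$ and $B'$ exchanged and a larger constant, applies to a $\Phi^{-1}$--equivariant cellular map $g\colon T\to T$.

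The maps $hg^N$ and $f_-^Nh$ are a finite distance apart. So by induction on $N$ there are constants $C_N$ such that $\sigma$ is forcing whenever $[f^N\sigma]$ contains a block, or $[f_-^Nh\sigma]$ contains a negative block, at distance at least $C_N$ from its ends.

\emph{Conclusion.} Let $\sigma$ have $l$ edges. Each of $[f^N\sigma]$ and $[f_-^Nh\sigma]$ is covered by at most $a'l$ leaf segments of the respective lamination, where $a'$ does not depend on $N$. Given $\Lambda$, Theorem~\ref{th:facts}(3) provides $N$ and $C_N'$ such that one of these two geodesics always has length at least $\Lambda l-C_N'$. If $l$ is large, that geodesic contains a leaf segment of length $\Lambda/(2a')$ at distance at least $C_N$ from its ends. Choose $\Lambda$ so that this exceeds twice the length of every block of either kind. The leaf segment then contains a block of the appropriate kind, and $\sigma$ is forcing.
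\end{proof}

\begin{proposition}\label{prop:reduced}
There is a constant $m$ with the following property. Let $Y$ be a folded complex and $P\subset Y$ a subcomplex. Suppose that no proper subcomplex $Y^-\supset P$ with $|Y|-|Y^-|\le m$ is a deformation retract of $Y$. Then all but $O(\kappa(Y)+|P|)$ of the endpoints of bottoms of $2$--cells of $Y$ are thick.
\end{proposition}

We say that such a $Y$ is \define{reduced relative to $P$}.

\begin{proof}
Put $n=\kappa(Y)+|P|$. We take $m\ge2$, so that every free face (an edge occurring exactly once among the boundary paths of the $2$--cells) lies in $P$. Let $A$ be the union of the closed bottoms. The union of the closed $2$--cells is a folded complex with horizontal graph $A\cup f_Y(A)$. Form $\widehat B$, $\widehat B'$ and $\iota$ for this complex.

The vertical edge leaving a tip of $A$ is a free face, so $A$ has at most $|P|$ tips. For each tip $v$, mark $v$ and $f_Y(v)$ in $\widehat B$. In $\widehat B'$, mark $\iota(v)$ and a vertex that projects within $\lambda a$ of $v$. Let $(B',B)$ be the resulting matched pair. Then
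\[A\subset B\subset A\cup f_Y(A),\qquad \iota A\subset B',\qquad \rr(B')=\rr(B)\le\rr(A)+\kappa(Y).\]
All tips and isolated vertices of $B$ and $B'$ are marked. So there are $O(n)$ marked points and $O(n)$ defects of $(B,A)$ and $(B',\iota A)$.

We claim that only $O(n)$ edges of $B$ or $B'$ lie outside the copy of $A$. Granting this, Lemma~\ref{lem:invariant} shows that all but $O(n)$ vertices of $A$ are $R_0$--full in $A$. Lemma~\ref{lem:defect}, applied to $A$ and its core, then completes the proof.

Fix a large constant $\rho$. It suffices to count the edges outside $A$ that are farther than $\rho$ from all marked points and defects. An endpoint of such an edge has valence two, since it is neither a tip nor a defect. It is not in $A$, since it would otherwise be a tip of $A$. Continuing in this way, the $\rho$--neighborhood of a lift of the edge, in $\tau$ or $\tau'$, is a segment disjoint from the preimage of $A$.

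\emph{Edges of $B'$.} Let $\tilde e'\subset\tau'$ be a lift of such an edge $e'$. By Lemma~\ref{lem:match} there is an edge $\tilde e$ of $\tau$ a bounded distance from $f(\tilde e')$. The set $f^{-1}(\tilde e)$ lies a bounded distance from $\tilde e'$, so for large $\rho$ it misses the preimage of $\iota A$. Thus the image $e$ of $\tilde e$ in $B$ is not in $f_Y(A)$. It is therefore a bottom and a free face, and so lies in $P$. Each $e$ arises from boundedly many $e'$.

\emph{Edges of $B$.} Let $\tilde e\subset\tau$ be a lift of such an edge $e$. Since $e$ is not in $A$, it is in $f_Y(A)$. So some edge of $\tau'$ lying over $\iota A$ has $f$--image containing $\tilde e$. By Lemma~\ref{lem:match}(2), if $\rho$ is large then $\tau'$ has no branch points or marked points in a large neighborhood of this edge. That neighborhood is a segment, and it lies over $\iota A$ because it contains no tip of $A$.

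Let $\tilde\alpha$ be the subsegment extending $\rho_0$ edges to either side. The constant $\rho_0$ is chosen before $\rho$, and so large that two things hold. First, $\tau'\cap f^{-1}(\tilde e)$ lies in the interior of $\tilde\alpha$. Second, the geodesic $[f\tilde\alpha]$ contains $\tilde e$. For the latter, note that the endpoints of $[f\tilde\alpha]$ are far from $\tilde e$ and within $c_0$ of the segment of $\tau$ around $\tilde e$, while $[f\tilde\alpha]$ passes within $b$ of $\tilde e$.

Suppose $\tilde\alpha$ embeds in $B'$, and let $\alpha\subset A$ be the corresponding arc. No other $H$--translate of $\tilde e$ lies on $[f\tilde\alpha]$, for otherwise a nontrivial $H'$--translate of $\tilde\alpha$ would meet $\tilde\alpha$. Suppose instead that $\tilde\alpha$ does not embed. Then its component of $B'$ is an unmarked circle in $\iota A$ of bounded length, and the matching component of $B$ is a circle through $e$. Let $\alpha$ be the closed path running once around the corresponding circle of $A$.

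In both cases $\alpha$ has bounded length, its interior vertices have valence two in $A$, and it contains every edge of $A$ whose image crosses $e$. Moreover, the path $f_Y(\alpha)$ reduces to one that crosses $e$ exactly once. The open $2$--cells over the edges of $\alpha$ and the open vertical edges leaving its interior vertices together form an open disk. Removing this disk and the open edge $e$ leaves a subcomplex $Y^-$. The attaching map of the disk is homotopic in $Y^-\cup e$ to a path that crosses $e$ once, so $Y^-$ is a deformation retract of $Y$.

Choose $m$ to exceed the bounded number of cells removed. Then one of these cells lies in $P$. They all lie a bounded distance from $e$, so there are $O(|P|)$ such edges $e$. This proves the claim.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

Let $K\le G$ have finite index, let $X_K\to X$ be the corresponding cover, and let $V$ be its vertex set. Fix a generating $k$--tuple of $K$, regarded as a surjection $\psi\colon F_k\to K$. A \define{carrier} is a connected complex $Z$, with a lift $Z\to X_K$, such that $\psi$ factors through a surjection $F_k\to\pi_1Z$. Since $\pi_1Z\to K$ is then onto, the choice of base path does not matter. Folding a carrier, or passing to a subcomplex that is a deformation retract, gives another carrier.

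For a folded carrier $Y$, let $U(Y)\subset V$ be the image of $\Th(Y)$. Every edge of $X_K$ in $\partial U(Y)$ is incident to the image of an irregular vertex. By Lemma~\ref{lem:kappa} and Proposition~\ref{prop:thick},
\begin{equation}\label{eq:boundary}
|\partial U(Y)|=O(k).
\end{equation}

Enlarge the constant $m$ of Proposition~\ref{prop:reduced} so that it exceeds the number of cells in the polygonal disk of any $2$--cell of $X$. Let $C_1$ be a large constant, specified in the next proof. Say that a folded carrier $Y'$ \define{follows} a folded carrier $Y$ if $|U(Y')\setminus U(Y)|\le C_1k$. Call $Y$ \define{reachable} if it ends a finite sequence of folded carriers, each following the one before, that begins with a carrier whose thick part is empty.

\begin{lemma}\label{lem:induct}
Let $Z$ be a carrier, and let $Y\subset Z$ be a reachable folded carrier with $|Z|-|Y|\le m$. Then $\overline Z$ is reachable.
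\end{lemma}

\begin{proof}
We induct on $|Z|$. If $Z$ is folded, it follows $Y$ by Proposition~\ref{prop:thick}, provided $C_1$ is large.

Otherwise, choose two distinct cells of $Z$ that are identified by a single fold. These are either two edges with the same initial vertex and the same image, or two $2$--cells with the same bottom. Let $P$ be the intersection of $Y$ with the closure of these two cells and of $Z\setminus Y$. Then $|P|$ is bounded. Choose subcomplexes
\[P\subset Y_0\subset Y_1\subset\dots\subset Y_n=Y,\]
each a deformation retract of the next with $|Y_{i+1}|-|Y_i|\le m$, such that $Y_0$ is reduced relative to $P$. Each $Z_i=Y_i\cup(Z\setminus Y)$ is a deformation retract of $Z$, and hence a carrier. It contains the two chosen cells, so
\begin{equation}\label{eq:smaller}
|\overline{Z_i}|<|Z_i|.
\end{equation}

Every thick vertex of $\overline{Z_0}$ is the image of an endpoint of a bottom in $Z_0$. By Proposition~\ref{prop:reduced} and Lemma~\ref{lem:kappa}, all but $O(k)$ of these endpoints lie in $\Th(Y_0)\subset\Th(Y)$. Thus $\overline{Z_0}$ follows $Y$, provided $C_1$ is large. This and the first paragraph are the only conditions on $C_1$, and neither depends on $Z$.

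Suppose that $\overline{Z_i}$ is reachable. Attach the cells of $Z_{i+1}\setminus Z_i$ to $\overline{Z_i}$ by means of the map $Z_i\to\overline{Z_i}$, and call the result $Z'$. It deformation retracts to $\overline{Z_i}$, so it is a carrier, and it has at most $m$ further cells. By \eqref{eq:smaller} we have $|Z'|<|Z_{i+1}|\le|Z|$. The inductive hypothesis shows that $\overline{Z'}=\overline{Z_{i+1}}$ is reachable. Hence $\overline{Z_n}=\overline Z$ is reachable.
\end{proof}

A \define{lollipop} is a complex consisting of an edge path with the polygonal disk of a $2$--cell wedged on at its end.

\begin{proposition}\label{prop:sweep}
The cover $X_K$ is reachable.
\end{proposition}

\begin{proof}
Represent $\psi$ by a wedge of subdivided circles mapping to the $1$--skeleton $X_K^{(1)}$. The group $\pi_1X_K^{(1)}$ is finitely generated, and it is generated by these circles together with the boundary loops of all lollipops at the base point. Wedge on finitely many lollipops that suffice to generate, chosen so that every $2$--cell of $X_K$ occurs, and call the result $Z$. The $1$--skeleton of $\overline Z$ is connected and immerses $\pi_1$--surjectively in $X_K^{(1)}$, so it embeds. Every cell of $X_K$ is hit, and therefore $\overline Z=X_K$.

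The folded wedge of circles has empty thick part. We may build $Z$ from the wedge by wedging on one edge or one disk at a time, and we may fold after each step. Lemma~\ref{lem:induct} applies at every step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:width}]
Take $k=\rank(K)$. Since $U(X_K)=V$, Proposition~\ref{prop:sweep} and \eqref{eq:boundary} give sets $\emptyset=U_0,U_1,\dots,U_n=V$ and a number $w=O(k)$ with
\[|\partial U_i|\le w\quad\text{and}\quad|U_{i+1}\setminus U_i|\le w .\]
Among all such sequences of length $n$, choose one that minimizes $\sum|\partial U_i|$ and, subject to that, $\sum|U_i|$. Suppose $U_i\not\subset U_{i+1}$. Replacing $U_{i+1}$ by $U_i\cup U_{i+1}$, or replacing $U_i$ by $U_i\cap U_{i+1}$, preserves the end terms and the bound on increments. Since
\[|\partial(U_i\cup U_{i+1})|+|\partial(U_i\cap U_{i+1})|\le|\partial U_i|+|\partial U_{i+1}|,\]
either the first replacement decreases a boundary, or the second shrinks a set without increasing its boundary. Both contradict minimality, so the sets are nested.

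Order $V$ so that each $U_i$ is an initial segment. Every initial segment differs from some $U_i$ by at most $w$ vertices, and so has boundary $O(k)$.

Finally, identify $K\backslash G$ with the vertices of $X_K$ over the base point of $X$, with the induced order. Represent each generator of $G$ by an edge loop in $X$. The edges of the Schreier graph then become paths in $X_K$, and each edge of $X_K$ lies on boundedly many of them. Hence $\width(K)=O(k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nielsen}]
Let $N\ge Ck$ be the period of $K$, where $C$ is large. The map $X\to\R/\Z$ lifts to $X_K\to\R/N\Z$. The horizontal graph of $X_K$ has $N$ components, which we call \emph{levels}, and they cover $\Gamma$ with equal degrees.

Let $Y$ be the first carrier in a sequence given by Proposition~\ref{prop:sweep} with $|U(Y)|\ge|V|/2$. Since $|V|\ge N$, we may assume that $|U(Y)|\le3|V|/4$. All but $O(k)$ levels have no irregular vertex above them. Over such a level the thick vertices span a finite cover of the level, possibly empty. It follows that at least $N/8$ levels are disjoint from $U(Y)$, and that some component $\Sigma$ of $B(Y)$ covers $\Gamma$ and has only thick vertices.

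We claim that $|\Sigma|=O(k)$. From each vertex of $\Sigma$ over a fixed vertex of $\Gamma$, follow vertical edges forward until an irregular vertex is reached. This takes fewer than $N$ steps, because some level misses $U(Y)$. Two of these paths cannot meet after different numbers of steps, as they are then over different levels. They cannot meet after the same number of steps, as $Y$ is folded. So the degree of $\Sigma$ is at most the number of irregular vertices.

Choose a deformation retract $W\subset Y$ that contains $\Sigma$ and is reduced relative to $\Sigma$. By Proposition~\ref{prop:reduced}, all but $O(k)$ endpoints of bottoms in $W$ lie over $U(Y)$. For large $C$, there is thus a level with no bottom of $W$ above it. The vertical edges of $W$ that start over this level lie in no $2$--cell. Delete their interiors, and let $W_1$ be the component containing $\Sigma$. Then $\pi_1W=\pi_1W_1*E$ for some subgroup $E$. The image of $W_1$ in $\R/N\Z$ misses a point, so $\pi_1W_1$ maps into $F$. Its image has finite index in $F$ because $W_1$ contains $\Sigma$.

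By Grushko's theorem, $F_k$ has a basis of which one part maps onto a generating set of $\pi_1W_1$ and the rest maps into $E$. Applying the Euclidean algorithm to the values of $p\psi$ on the second part, we arrange that all but one basis element maps into $F$. This proves the first assertion.

Now suppose $N\ge C(\rank(K\cap F)+1)$, and take $k=\rank(K)\le\rank(K\cap F)+1$. By Schreier's formula, a proper finite index subgroup of $K\cap F$ has larger rank than $K\cap F$. So the first $k-1$ entries form a basis of $K\cap F$, and the last entry maps to a generator of $p(K)$. Any two such tuples are Nielsen equivalent: their first $k-1$ entries differ by a change of basis, and their last entries differ by inversion and multiplication by an element of $K\cap F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:area}]
Here $K$ may have infinite index. It is finitely presented by Feighn--Handel \cite{FH}. Represent its generators by a wedge of circles over $X$, and write each relator as a product of conjugates of boundary words of $2$--cells. Wedge on a lollipop for each factor and fold. The resulting complex has fundamental group mapping isomorphically onto $K$.

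Among all connected folded complexes whose fundamental group maps isomorphically onto a conjugate of $K$, choose $Y$ with $|Y|$ minimal. It is aspherical, immersed in $X$, and reduced relative to the empty set. Every edge of $Y$ lies in a $2$--cell. Otherwise, as $K$ is noncyclic and freely indecomposable, that edge would separate off a simply connected piece, which we could discard.

By Propositions~\ref{prop:thick} and~\ref{prop:reduced}, there are $O(\kappa(Y))$ vertices that are irregular or are non-thick endpoints of bottoms. Every vertex of $Y$ lies a bounded distance from a bottom, so every non-thick vertex lies a bounded distance from one of these. Thus all but $O(\kappa(Y))$ vertices $v$ see only regular vertices within $m$ edges. For such a $v$, the boundary of each $2$--cell of $X$ at the image of $v$ lifts to a path starting at $v$. The lifted bottom is an edge at a thick vertex, so it lies in $A(Y)$ and the $2$--cell lifts. Hence $Y\to X$ is a local homeomorphism at $v$. By Lemma~\ref{lem:kappa}, the number $s$ of vertices where this fails is $O(|\chi(K)|)$.

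Conversely, the number of cells of $Y$ over a cell of $X$ differs by $O(s)$ from the number over an incident vertex. Since $X$ is connected, all of these numbers equal $d+O(s)$ for a single $d$. As $\chi(X)=0$, we obtain $\chi(K)=\chi(Y)=O(s)$.
\end{proof}

\end{document}
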